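\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\La}{\Lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
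\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[Pseudo-nullity theorems for $\ell$-adic Lie extensions]{Pseudo-nullity theorems for $\ell$-adic Lie extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finitely generated field of characteristic $p\neq\ell$, let $K/F$ be an $\ell$-adic Lie extension of dimension at least two, and let $A/F$ be an abelian variety whose $\ell$-power torsion is rational over $K$. We prove that $Sel_A(K)_\ell^\vee$ is pseudo-null unless $K/F$ comes from a tower of hyperbolic curves, and that this exception is necessary. In particular, the analogue of Conjecture B of Coates and Sujatha holds over $F(A[\ell^\infty])$ whenever $A$ does not descend, up to isogeny, to a global function field. The main tool is a rigidity theorem for modules over non-commutative Iwasawa algebras.
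\end{abstract}

\maketitle

\noindent{\bf MSC (2020):} 11R23 (primary), 11G10, 14F20, 16S34 (secondary).

\noindent{\bf Keywords:} Selmer groups, pseudo-null modules, function fields, Lie extensions.

\section{Introduction}
Once an Iwasawa module is known to be torsion, the next question is whether it is pseudo-null. For number fields, Greenberg \cite[Conjecture 3.5]{Gre} predicts this for the unramified module over the compositum of all $\Z_\ell$-extensions. Conjecture B of Coates and Sujatha \cite{CS} predicts it for dual fine Selmer groups over admissible Lie extensions of dimension at least two, the main example being the division tower of an elliptic curve. Hachimori and Sharifi \cite{HS} showed that the unramified module of a general Lie extension need not be pseudo-null.

For global function fields of characteristic $p\ne\ell$ the local Kummer images vanish, so the Selmer group is itself a fine Selmer group. Bandini and Valentino \cite{BV1} proved control theorems for it, together with criteria for its dual to be torsion and to lie in the category $\mathfrak M_H(G)$ of \cite{CFKSV}. These properties, and the main conjecture, are now known by work of Witte \cite{Wi} and of Deng, Kezuka, Li and Lim \cite{DKLL}. Here pseudo-nullity is the exception: under mild hypotheses the dual Selmer group has no nonzero pseudo-null submodule at all \cite{BV2} (for the case $\ell=p$ see \cite{GRS}).

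In this paper $F$ is a function field over a finite field $\F$, in any number of variables, and $\ell\neq p$. We consider an $\ell$-adic Lie extension $K/F$ of dimension at least two, with group $G$, which contains the constant $\Z_\ell$-extension and is unramified over some smooth model of $F$. No condition is imposed on the Lie algebra of $G$. Put $\ov K=K\ov\F$ and $H=\Gal(\ov K/F\ov\F)$. We shall see that towers of curves are the only obstruction to pseudo-nullity.

\begin{defin}
The extension $K/F$ \emph{comes from a curve} if there are an open subgroup $H'$ of $H$ and an $H'$-stable subfield $K_0\subseteq \ov K$, of transcendence degree one over $\ov\F$, on which $H'$ acts faithfully. It comes from a \emph{hyperbolic} curve if $K_0$ can be chosen to contain the function field of a curve of genus at least two.
\end{defin}

\begin{thm}\label{MainSel}
Let $A/F$ be a nonzero abelian variety with $A[\ell^\infty]\subseteq A(K)$. If $K/F$ does not come from a hyperbolic curve, then $Sel_A(K)_\ell^\vee$ is a pseudo-null $\Z_\ell[[G]]$-module. If it does, then $Sel_A(K)_\ell^\vee$ fails to be pseudo-null after a finite extension of $\F$.
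\end{thm}

\begin{cor}\label{MainCor}
Let $A/F$ be an abelian variety which is not isogenous, over $\ov F$, to one defined over a subfield of transcendence degree at most one. Let $K=F(A[\ell^\infty])$. Then $Sel_A(K)^\vee_\ell$ is pseudo-null, and
\[ \rank A\big(\ov\F F(A[\ell^m])\big)=O\big(\ell^{m(\dim G-2)}\big). \]
\end{cor}

The corollary applies, for instance, to every ordinary abelian variety with at least two moduli. Both statements follow from the next one, which settles Greenberg's question for all our extensions. Let $X(\ov K)$ be the unramified Iwasawa module. Fix a uniform open subgroup $H_0$ of $H$, let $L_m$ be the fixed field in $\ov K$ of $H_0^{\ell^m}$, and let $q(L_m)$ be the dimension of its Albanese variety.

\begin{thm}\label{MainX}
The following are equivalent.
\begin{itemize}
\item[{\bf 1.}] $X(\ov K)$ is not a torsion $\Z_\ell[[H_0]]$-module.
\item[{\bf 2.}] $q(L_m)/[L_m:L_0]$ does not tend to zero.
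\item[{\bf 3.}] $K/F$ comes from a hyperbolic curve.
\end{itemize}
\end{thm}

The model for Theorem \ref{MainX} is Gromov's theorem on K\"ahler manifolds with positive first $L^2$-Betti number \cite{Gro}; see \cite{DW} for recent vanishing theorems on covers defined by linear representations. Those proofs use harmonic forms. In characteristic $p$, the generic vanishing theorems of Weissauer \cite{Wa} and of Esnault and Kerz \cite{EK} concern commutative towers. Our argument uses the action of Frobenius on the Iwasawa module and works for every $G$.

The paper is organized as follows. Section \ref{SecNot} fixes the setting. In Section \ref{SecRig} we prove a rigidity theorem for modules on whose finite layers Frobenius has finite order (Theorem \ref{Rigid}). It is inspired by Monsky's theorem on power series \cite{Mo} and by Weiss's theorem on permutation lattices \cite{We}. In Section \ref{SecCup} we deduce that an Iwasawa module of positive rank forces many cup products to vanish. Section \ref{SecFib} converts this into a map to a curve, in the spirit of the Castelnuovo--de Franchis theorem. Section \ref{SecSel} contains the proofs of the three statements above.

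\section{Setting and notations}\label{SecNot}

\subsection{Selmer groups}
Let $L/F$ be a separable algebraic extension. A \emph{place} of $L$ is an extension of a divisorial valuation of $F$, and $I_w$ denotes an inertia group at the place $w$. We put
\[ Sel_A(L)_\ell=\ker\Big\{H^1(L,A[\ell^\infty])\to\prod_w H^1(I_w,A[\ell^\infty])\Big\}. \]
If $F$ is a global field and $L=K$, this is the group studied in \cite{BV1}, because the residue fields of $K$ have no $\ell$-extensions. Stricter local conditions define subgroups, so our pseudo-nullity statements hold for them too.

Let $X(L)$ be the Galois group of the maximal abelian pro-$\ell$ extension of $L$ unramified at all places. If $A[\ell^\infty]\subseteq A(K)$, then
\begin{equation}\label{SelX}
Sel_A(K)_\ell^\vee=X(K)\otimes\Hom(T_\ell A,\Z_\ell).
\end{equation}
A $\Z_\ell[[G]]$-module which is finitely generated over $\Z_\ell[[H_0]]$ is pseudo-null if and only if it is torsion over that ring (see \cite{Ve}, \cite{HS}). We use only this description of pseudo-nullity.

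\subsection{Lie groups}\label{Groups}
In Sections \ref{SecRig}--\ref{SecFib} the group $G$ is uniform \cite{DdSMS}, and $H\neq1$ is a closed normal subgroup with $G/H\simeq\Z_\ell$. Then $H$ is uniform, of dimension $r\geqslant1$ say. Fix $z\in G$ lifting a generator of $G/H$, and put
\[ G_m=G^{\ell^m},\qquad H_m=H^{\ell^m},\qquad N_m=[H:H_m]=\ell^{rm}. \]
A basis $h_1,\dots,h_r$ of $H$ gives coordinates $t\mapsto h_1^{t_1}\cdots h_r^{t_r}$. Replacing $G$ by some $G_m$, we also assume that in these coordinates the group law of $H$ is given by restricted power series over $\Z_\ell$, congruent to $t+t'$ modulo $\ell$.

\subsection{Modules}\label{Modules}
Let $E/\Q_\ell$ be a finite extension with ring of integers $\cO$, and normalize the valuation by $v(\ell)=1$. The rings $\La_n=\cO[[H_n]]$ and $\La=\La_0$ are noetherian domains. By a \emph{$G_n$-module} we mean a compact $\cO[[G_n]]$-module $M$ which is finitely generated over $\La_n$. The word ``torsion'' refers to $\La_n$. We put
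\[ \rank M=N_n^{-1}\rank_{\La_n}M,\qquad M_{(m)}=M_{H_m}\otimes_\cO E\quad(m\geqslant n). \]
Harris's formula (\cite{Ha}, see also \cite{BLLS}), valid for all finitely generated $\La_n$-modules, states that
\begin{equation}\label{Harris}
\dim_E M_{(m)}=\rank(M)\,N_m+O(N_m/\ell^m).
\end{equation}
Hence the right exact functor $M\mapsto M_{(m)}$ is exact up to spaces of dimension $o(N_m)$. For a principal unit $a\in\cO$ we write $M(a)$ for the twist by the character $z\mapsto a$ of $G/H$.

Put $\wt M=\operatorname{Frac}(\La_n)\otimes_{\La_n}M$. This space does not change when $n$ increases. It is a module over the skew Laurent ring $R_n=\operatorname{Frac}(\La_n)[z^{\pm\ell^n}]$, and its submodules correspond to the $G_n$-submodules of $M$ with torsion-free quotient. The ring $R_0$ is a crossed product of $R_n$ with $G/G_n$, so Clifford's theorem gives:
\begin{itemize}
\item[(C)] \emph{a simple $R_0$-module is semisimple over $R_n$, and the isomorphism classes of its simple summands form one orbit under $G/G_n$.}
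\end{itemize}

\subsection{Towers of varieties}\label{Towers}
Let $(Y_m)$ be a tower of smooth connected varieties over $\ov\F$, with $Y_m\to Y_0$ \'etale and Galois of group $H/H_m$. Its homology is computed by the coinvariants of a bounded complex of finitely generated free $\La$-modules (cf.\ \cite[Rapport, \S4]{De}). So the modules $\cX_i=\varprojlim H_i(Y_m,\cO)$ are finitely generated over $\La$, and by \eqref{Harris}
\begin{equation}\label{Approx}
(\cX_i)_{(m)}\to H_i(Y_m,E)\ \text{ has kernel and cokernel of dimension } o(N_m).
\end{equation}
The same complex shows that $Y_m/J$ has Betti numbers $O([H:JH_m])$ for every closed subgroup $J$. Thus
\begin{equation}\label{Inv}
\dim H^1(Y_m,E)^J=o(N_m)\quad\text{if $J$ is infinite.}
\end{equation}

\begin{lem}\label{RankX}
The module $X(\ov K)$ is finitely generated over $\Z_\ell[[H_0]]$, of rank $\lim 2q(L_m)/[L_m:L_0]$.
\end{lem}

\begin{proof}
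Take a normal projective model of $L_0$, and let $Y_0$ be its regular locus with the divisors ramified in $\ov K$ removed. By purity the fields $L_m$ define an \'etale tower $(Y_m)$, and $X(\ov K)$ is a quotient of $\cX_1$ (with $\cO=\Z_\ell$). Since $H_0$ is torsion-free, the removed divisors have infinite inertia groups, so only $o(N_m)$ prime divisors of $L_m$ lie over them. The divisor class group of a normal projective model of $L_m$ is an extension of a finitely generated group by an abelian variety of dimension $q(L_m)$. The Kummer sequence therefore gives $b_1(Y_m)=2q(L_m)+o(N_m)$, and $\rank\cX_1=\lim 2q(L_m)/N_m$.

Conversely, covers pulled back from \'etale covers of the Albanese variety of $L_m$ are unramified at every place. By inflation-restriction, $2q(L_m)\leqslant\dim X(\ov K)_{(m)}+r$. Hence $X(\ov K)$ and $\cX_1$ have the same rank.
\end{proof}

\section{A rigidity theorem for $\La$-modules}\label{SecRig}
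This section is purely algebraic.

\begin{thm}\label{Rigid}
Let $X\ne0$ be a torsion-free $G$-module such that $z$ has finite order on $X_{(m)}$ for every $m$. Then one of the following holds.
\begin{itemize}
\item[{\bf a.}] Some element of $G\smallsetminus H$ acts trivially on $X$.
\item[{\bf b.}] For some $n$ there is a decomposition $\wt X=P_1\oplus P_2$ into nonzero $R_n$-modules such that $\Hom_{R_{n'}}(P_i,P_j)=0$ for $i\neq j$ and all $n'\geqslant n$.
\end{itemize}
\end{thm}

We shall show that $\log z$ acts on the reflexive hull of $X$ as a vector field on $H$ with operator coefficients. The spectral projectors of these coefficients give the decomposition. The idea of extracting derivations from high $\ell$-power iterates appears in the study of ideals of Iwasawa algebras, for instance in \cite{Ar}.

Let $M=X^{**}\supseteq X$ be the double $\La$-dual. It is a $G$-module with $\wt M=\wt X$. Dualizing a presentation of $X^*$ gives an exact sequence of $\La$-modules
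\begin{equation}\label{Refl}
0\to M\to\La^s\to\La^{s'},
\end{equation}
and every $\La$-linear map $M\to\La$ extends to $\La^s$.

\subsection{Analytic estimates}
Let $\cA_k$ be the ring of functions on $H$ which, on each class $t_0+\ell^k\Z_\ell^r$, are restricted power series over $\cO$ in $(t-t_0)/\ell^k$. The union of the $\cA_k[1/\ell]$ is the space of locally analytic functions. We view elements of $\La$ as measures. For $\varphi\in\Hom_\La(M,\La)$ and $f$ locally analytic, put
\[ \psi_{\varphi,f}(x)=\langle\varphi(x),f\rangle\qquad(x\in M). \]
These functionals span an $E$-vector space $\Psi$, which is $G$-stable and separates the points of $M$.

\begin{lem}\label{Est}
There is an integer $c\geqslant0$ with the following properties, for all $k\geqslant 0$.
\begin{itemize}
\item[{\bf 1.}] $z^{\ell^{k+c}}$ acts trivially on $X_{(k)}$.
\item[{\bf 2.}] For $\gamma\in G$, $x\in M$, $f\in\cA_k$ and any $\varphi$, we have
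\[ \psi_{\varphi,f}(\gamma^{\ell^{k+c}u}x)=\sum_{b\geqslant 0} F_bu^b\quad(u\in\Z_\ell),\qquad v(F_b)\geqslant b-r-1. \]
\end{itemize}
\end{lem}

\begin{proof}
Let $\fa=(\ell,h_1-1,\dots,h_r-1)\subset\La$. As $G$ is uniform, it acts trivially by conjugation on $\operatorname{gr}_\fa\La$. It acts unipotently on the finite module $M/\fa M$. So there is an $e$ such that $(\gamma-1)^e\fa^jM\subseteq\fa^{j+1}M$ for all $\gamma$ and $j$, and the same holds for $X$.

Since $\fa^{r\ell^k}$ kills $X_{H_k}/\ell$, every eigenvalue $\zeta$ of $z$ on $X_{(k)}$ satisfies $v(\zeta-1)\geqslant1/(er\ell^k)$. As $z$ has finite order on $X_{(k)}$, this gives {\bf 1}.

By Amice's theorem \cite{Am}, the functions $\prod_i\lfloor\alpha_i/\ell^k\rfloor!\binom{t_i}{\alpha_i}$ form a topological basis of $\cA_k$. It follows that $v\langle\mu,f\rangle\geqslant j/\ell^{k+1}-r$ for $\mu\in\fa^j$ and $f\in\cA_k$. The $a$-th Mahler coefficient of $u\mapsto\psi_{\varphi,f}(\gamma^ux)$ is $\psi_{\varphi,f}((\gamma-1)^ax)$, so its valuation is at least $a/(e\ell^{k+1})-r-1$. Suppose $\ell^{c-2}\geqslant2e$. By Amice's theorem again, $\psi_{\varphi,f}(\gamma^{\ell^{k+c-1}u}x)$ is a power series in $u$ whose coefficients have valuation at least $-r-1$. Replacing $u$ by $\ell u$ gives {\bf 2}.
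\end{proof}

The same estimate, applied in all coordinates of $G$, shows that $g\mapsto\psi(gx)$ is locally analytic for $\psi\in\Psi$. For $\xi\in\operatorname{Lie}G$ we can therefore define
\[ (\xi\psi)(x)=\frac{d}{du}\Big|_{u=0}\psi(\exp(u\xi)x). \]
This is linear in $\xi$ and continuous in $x$. For $\psi=\psi_{\varphi,f}$ it is bounded as $f$ varies in any one $\cA_k$. Put
\[ \xi_0=\ell^c\log z,\qquad\xi_i=\log h_i\quad(1\leqslant i\leqslant r),\qquad\fg=\bigoplus_{i=0}^r\Z_\ell\xi_i. \]
The adjoint action of $G$ preserves $\fg$ and the $\xi_0$-coordinate on it. For $i\geqslant1$ we have $\xi_i\psi_{\varphi,f}=\psi_{\varphi,\xi_if}$, where $\xi_i$ acts on functions by differentiating left translation.

By our assumption on the group law, $\xi_i=\sum_ja_{ij}(t)\,\partial/\partial t_j$ with $a_{ij}\in\delta_{ij}+\ell\cA_0$. So $\ell^k\xi_i$ preserves $\cA_k$. Moreover, for each $j$ there is a $\Z_\ell$-valued function $y_{j,k}\in\cA_k$ with
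\begin{equation}\label{Coord}
\ell^k\xi_i\,y_{j,k}\equiv\delta_{ij}\pmod{\ell^k\cA_k}\qquad(1\leqslant i\leqslant r).
\end{equation}
Indeed, on each class one takes the linear form in $(t-t_0)/\ell^k$ obtained by inverting $(a_{ij}(t_0))$.

\begin{lem}\label{Indep}
Let $\mu_0,\dots,\mu_r\in\La$. If $\langle\mu_0,f\rangle+\sum_{i\geqslant1}\langle\mu_i,\xi_if\rangle=0$ for all locally analytic $f$, then all the $\mu_i$ vanish.
\end{lem}

\begin{proof}
Take $f=\ell^kf_0\,y_{j,k}$ with $f_0$ locally constant, and let $k\to\infty$. This gives $\langle\mu_j,f_0\rangle=0$ for $j\geqslant1$. So these $\mu_j$ vanish, and then so does $\mu_0$.
\end{proof}

\subsection{The operators $\theta_i$}

\begin{prop}\label{Theta}
There is a homomorphism of $G$-modules $\theta:M\to M\otimes\fg$, written $\theta(x)=\sum_{i=0}^r\theta_i(x)\otimes\xi_i$, with $\theta_0=-1$ and
\begin{equation}\label{Rel}
\xi_0\psi=\sum_{i=1}^r(\xi_i\psi)\circ\theta_i\qquad(\psi\in\Psi).
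\end{equation}
The operators $\theta_i$ commute with each other.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the set of $\sum x_i\otimes\xi_i\in M\otimes\fg$ such that $\sum(\xi_i\psi)(x_i)=0$ for all $\psi\in\Psi$. It is a closed $G$-stable submodule. By Lemma \ref{Indep}, an element of $\mathcal Z$ is determined by $x_0$.

Let $x\in X$. By Lemma \ref{Est}, the image of $(z^{\ell^{k+c}}-1)x$ in $X_{H_k}$ is killed by a power of $\ell$, so its image in $(\La^s)_{H_k}$ is zero. Hence
\[ (z^{\ell^{k+c}}-1)x=\sum_{i=1}^r(h_i^{\ell^k}-1)\,x_{i,k},\qquad x_{i,k}\in\La^s. \]
By compactness, $x_{i,k}\to x_i$ along a subsequence. Apply a $\La$-linear map $\varphi:\La^s\to\La$, pair with a locally analytic $f$, divide by $\ell^k$ and pass to the limit. We get
\[ (\xi_0\psi_{\varphi,f})(x)=\sum_{i=1}^r\langle\varphi(x_i),\xi_if\rangle. \]
If $\varphi$ vanishes on $M$, then Lemma \ref{Indep} gives $\varphi(x_i)=0$. So $x_i\in M$ by \eqref{Refl}, and
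\[ \theta(x):=-x\otimes\xi_0+\sum_{i\geqslant 1}x_i\otimes\xi_i\in\mathcal Z. \]
By uniqueness, $\theta:X\to M\otimes\fg$ is a homomorphism of $G$-modules.

The map $h\otimes\xi\mapsto h\otimes\Ad(h)^{-1}\xi$ identifies $\La\otimes\fg$ with $\La^{r+1}$. By \eqref{Refl}, $M\otimes\fg$ is then reflexive, so $\theta$ extends uniquely and equivariantly to $M$. For fixed $\varphi$, the expression $\sum(\xi_i\psi_{\varphi,f})(x_i)$ defines a $\La$-linear map from $M\otimes\fg$ to the algebra of locally analytic distributions on $H$. This algebra is a domain, since it carries multiplicative norms \cite[Theorem 4.5]{ST}. Therefore $(M\otimes\fg)/\mathcal Z$ is torsion-free. As $M/X$ is torsion, $\theta(M)\subseteq\mathcal Z$, which is \eqref{Rel}.

The matrix coefficients of $\Ad$ are analytic, so the identification above shows that $\psi\theta_j\in\Psi$ for $\psi\in\Psi$. Equivariance of $\theta$ means
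\begin{equation}\label{Equiv}
g^{-1}\theta_jg=\sum_{i=0}^r\Ad(g)_{ji}\,\theta_i .
\end{equation}
Differentiating, we find for $\xi\in\fg$ that
\begin{equation}\label{Leib}
\xi(\psi\theta_j)=(\xi\psi)\theta_j+\sum_{i=0}^r\operatorname{ad}(\xi)_{ji}\,\psi\theta_i .
\end{equation}
Apply \eqref{Rel} to $\psi\theta_j$, and subtract \eqref{Rel} for $\psi$ composed with $\theta_j$. The result has the form $\sum_{i\geqslant1}(\xi_i\psi)[\theta_j,\theta_i]+\psi B=0$, where the operator $B$ on $M$ does not depend on $\psi$. Lemma \ref{Indep} gives $[\theta_j,\theta_i]=0$.
\end{proof}

\begin{prop}\label{Binom}
For $1\leqslant j\leqslant r$ and $a\geqslant0$, the operator $\binom{\theta_j}{a}$ on $M[1/\ell]$ preserves $M$.
\end{prop}

\begin{proof}
Iterating \eqref{Rel} and \eqref{Leib} gives
\[ \xi_0^b\psi_{\varphi,f}=\sum_{|I|\leqslant b}\psi_{\varphi,\xi_If}\circ B_{b,I}. \]
Here $I$ runs over words in $\{1,\dots,r\}$, the $B_{b,I}\in\Z_\ell[\theta_1,\dots,\theta_r]$ do not depend on $f$, and $B_{b,I}=\prod_{i\in I}\theta_i$ when $|I|=b$.

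Fix $x$, $\varphi$ and a locally constant $f_0:H\to\cO$. Put $P(y)=\binom ya$, $y_k=y_{j,k}$ and $f_k=f_0P(y_k)$. Then $a!f_k\in\cA_k$ for large $k$. By \eqref{Coord}, for each fixed $b$,
\[ \ell^{kb}(\xi_0^b\psi_{\varphi,f_k})(x)-\big\langle\varphi(\theta_j^bx),f_0P^{(b)}(y_k)\big\rangle\longrightarrow0\qquad(k\to\infty). \]
The first term, divided by $b!$, is the $b$-th coefficient of the power series $\psi_{\varphi,f_k}(z^{\ell^{k+c}u}x)$. By Lemma \ref{Est}, this series converges at $u=1$ uniformly in $k$. Taylor's formula and Vandermonde's identity now give
\[ \psi_{\varphi,f_k}(z^{\ell^{k+c}}x)-\sum_{b=0}^a\Big\langle\varphi\Big(\binom{\theta_j}{b}x\Big),\,f_0\binom{y_k}{a-b}\Big\rangle\longrightarrow0 . \]
The first term lies in $\cO$, because $f_k$ takes values in $\cO$. By induction on $a$, so do the terms with $b<a$. Hence $\langle\varphi(\binom{\theta_j}{a}x),f_0\rangle\in\cO$ for all $\varphi$ and $f_0$. Thus $\binom{\theta_j}ax\in\La^s\cap M[1/\ell]=M$.
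\end{proof}

\subsection{Proof of Theorem \ref{Rigid}}
By the two propositions and Mahler's theorem, $f\mapsto f(\theta_1,\dots,\theta_r)$ is a ring homomorphism $C(\Z_\ell^r,\Z_\ell)\to\End_\cO(M)$. Consider the idempotents attached to the compact open subsets of $\Z_\ell^r$.

Suppose they are all $0$ or $1$. Then the $\theta_i$ are scalars in $\Z_\ell$, and $\xi=\xi_0-\sum_{i\geqslant1}\theta_i\xi_i$ kills $\Psi$. Put $\gamma=\exp\xi\in G\smallsetminus H$. For $f\in\cA_0$, the power series $\psi_{\varphi,f}(\gamma^{\ell^cu}x)$ has zero derivative, so it is constant. Since $\cA_0[1/\ell]$ is dense in $C(H,E)$, the element $\gamma^{\ell^c}$ acts trivially on $M$. This is case {\bf a}.

Otherwise let $\varepsilon\neq0,1$ be one of the idempotents. By \eqref{Equiv} it commutes with some $G_n$. Put $P_1=\varepsilon\wt M$ and $P_2=(1-\varepsilon)\wt M$. We claim that, for $n'\geqslant n$, every $G_{n'}$-submodule $M'\subseteq M$ with torsion-free quotient is stable under $\varepsilon$.

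Such an $M'$ is an intersection of kernels of $\La_{n'}$-linear maps $\varphi':M\to\La_{n'}$. The measure $\varphi'(x)$ is the restriction to $H_{n'}$ of $\varphi(x)=\sum_{h\in H/H_{n'}}h\varphi'(h^{-1}x)$, and $\varphi$ is $\La$-linear. If $f$ is supported in $H_{n'}$, then $\psi_{\varphi,f}$ vanishes on $M'$, and hence so does $\xi_0\psi_{\varphi,f}$. By \eqref{Rel} and Lemma \ref{Indep}, $\varphi'(\theta_iM')=0$. So $M'$ is stable under the $\theta_i$. Being closed and $\ell$-saturated, it is stable under $\varepsilon$.

In particular, the graph of any $R_{n'}$-homomorphism between $P_1$ and $P_2$ is stable under $\varepsilon$. So the homomorphism is zero, and we are in case {\bf b}. \qed

\section{Cup products in the tower}\label{SecCup}
In this section and the next, $F$ has transcendence degree $d\geqslant2$.

\subsection{A good model}\label{Model}
We replace $F$ by a finite extension $F'$, and $K$ by $KF'$, in four steps.
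\begin{itemize}
\item[{\bf 1.}] Make $G$ torsion-free and pro-$\ell$.
\item[{\bf 2.}] By de Jong's theorem \cite{dJ}, pass to a field with a smooth projective model $Z$ on which the ramification locus is a strict normal crossings divisor (possibly empty).
\item[{\bf 3.}] Shrink $G$ so that it is as in Section \ref{Groups}. Let $Z_m$ be the normalization of $Z_{\ov\F}$ in $\ov K^{H_m}$, and let $Y_m\subseteq Z_m$ be the preimage of the unramified locus.
\item[{\bf 4.}] Make a constant extension of degree prime to $\ell$, so that Frobenius has $\ell$-power order on $H^*(Y_0,\F_\ell)$.
\end{itemize}
Now $\Gal(\ov K/F)=G\times\Delta$, with $\Delta$ of order prime to $\ell$. By d\'evissage, $\Delta$ acts trivially on the homology of every $Y_m$, so the $\cX_i$ are $G$-modules. Every $\gamma\in G\smallsetminus H$ has a $\Z_\ell^\times$-power which, together with an element of $\Delta$, descends all the $Z_m$ to one finite field. That power acts on homology as the corresponding Frobenius. We choose $z$ to be such a Frobenius.

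By Abhyankar's lemma, $Z_m$ has only abelian quotient singularities, so it satisfies Poincar\'e duality with coefficients in $E$. Let $s_m$ be the number of components of $Z_m\smallsetminus Y_m$. There is an exact sequence
\begin{equation}\label{Gysin}
0\to H^1(Z_m,E)\to H^1(Y_m,E)\to E(-1)^{s_m}\to H^2(Z_m,E)\to H^2(Y_m,E).
\end{equation}
The inertia groups are infinite, so $s_m=o(N_m)$. In particular $b_2(Z_m)=O(N_m)$. Finally, $H^1(Z_m,E)$ is the $H^1$ of the Albanese variety of $Z_m$. So Frobenius acts on it semisimply, and it is pure of weight one.

\subsection{Frobenius eigenvalues}
Let $\mathbb J=\cO^2$ be the representation of $G/H$ on which $z$ acts as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{lem}\label{Frob}
Let $S$ be a $G_n$-subquotient of $\cX_1$ of positive rank.
\begin{itemize}
\item[{\bf 1.}] If $\wt S\simeq\wt S(a)$ over $R_n$, then $a$ is a root of unity.
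\item[{\bf 2.}] $\wt S\otimes\mathbb J$ is not isomorphic to $\wt S\oplus\wt S$ over $R_n$.
\item[{\bf 3.}] No element of $G_n\smallsetminus H$ acts on $S$ as a scalar.
\end{itemize}
\end{lem}

\begin{proof}
Put $w=z^{\ell^n}$, a Frobenius over $\F_Q$ say. By \eqref{Approx} and \eqref{Gysin}, the $E[w]$-module $S_{(m)}$ is a subquotient of $H_1(Z_m,E)$ up to spaces of dimension $o(N_m)$. An isomorphism over $R_n$ identifies the spaces at level $m$ up to the same error, as one sees by considering its graph.

{\bf 1.} Put $u=a^{\ell^n}$. The multiset of eigenvalues of $w$ on $S_{(m)}$ is invariant under multiplication by $u$, up to $o(N_m)$ elements. So for every $j$ there is an $\alpha$ such that $\alpha$ and $u^j\alpha$ are both Weil $Q$-numbers. Hence $u$ is algebraic and all its absolute values equal $1$. By Kronecker's theorem it is a root of unity.

{\bf 2.} The nilpotent part of $w$ has rank $o(N_m)$ on $S_{(m)}\oplus S_{(m)}$. On $S_{(m)}\otimes\mathbb J$ it has rank at least $\dim S_{(m)}$.

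{\bf 3.} Let $\Gamma\subset Z_{\ov\F}$ be a general complete intersection curve, and let $\Gamma_m$ be its preimage in $Z_m$. This is a smooth connected curve of genus $g_m=O(N_m)$. Its preimage in every connected finite \'etale cover of $Z_m$ is connected, so
\begin{equation}\label{Lef}
H^1(Z_m,E)\hookrightarrow H^1(\Gamma_m,E).
\end{equation}
If the assertion failed, the $\Gamma_m$ would have models over one finite field $\F_Q$ with a Frobenius eigenvalue of multiplicity $\gg N_m$. We exclude this by the argument of Drinfeld and Vl\u{a}du\c{t} \cite{DV}.

Let $\beta_1,\dots,\beta_{2g_m}$ be the Frobenius angles and put $n_\nu=\#\Gamma_m(\F_{Q^\nu})$. Then $\sum_je^{i\nu\beta_j}=Q^{\nu/2}+Q^{-\nu/2}-n_\nu Q^{-\nu/2}$. The Fej\'er kernel $\Phi_R(\beta)=1+2\sum_{0<\nu<R}(1-\nu/R)\cos\nu\beta$ is nonnegative, and $\sum_j\Phi_R(\beta_j)\geqslant0$ gives
\[ 2\sum_{0<\nu<R}(1-\nu/R)\,n_\nu Q^{-\nu/2}\leqslant2g_m+O_R(1). \]
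Since $n_\nu\geqslant0$, it follows that $\sum_j\Phi_R(\beta_j-\beta)\leqslant4g_m+O_R(1)$ for every $\beta$. As $\Phi_R(0)=R$, every multiplicity is at most $4g_m/R+O_R(1)$. Since $R$ is arbitrary, the multiplicities are $o(N_m)$.
\end{proof}

\subsection{The coproduct}
The diagonals of the $Y_m$ induce a $G$-equivariant map
\[ \delta:\cX_2\to\cX_1\hot\cX_1 \]
which is dual to the cup product. Its image consists of antisymmetric tensors. The source is finitely generated over $\La$, and this is the constraint we exploit.

\begin{prop}\label{Local}
If $\rank\cX_1>0$, then for suitable $\cO$ and $n$ there are nonzero torsion-free $G_n$-quotients $X'$ and $X''$ of $\cX_1$ such that $\delta(\cX_2)$ maps to zero in $X'\hot X''$.
\end{prop}

\begin{proof}
Choose $\cO$ and a nonzero torsion-free $G$-quotient $X$ of $\cX_1$ whose rank is minimal among all such choices. Then $\wt X$ is simple, and it stays simple when $\cO$ is enlarged. Let $\cT$ be the image of $\cX_2$ in $X\hot X$. If $\cT=0$, take $X'=X''=X$. So assume $\cT\neq0$.

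For a continuous functional $\eta$ on $X$, put $\delta_\eta=\eta\otimes1:\cT\to X$. This map is $\La_m$-linear if $\eta$ is $H_m$-invariant. As $m$ varies, these functionals separate the points of $X$, so $\cT$ is torsion-free. Enlarging $\cO$, choose a nonzero $G$-submodule $\cT_0\subseteq\cT$ such that $\wt\cT_0$ is simple and stays simple when $\cO$ is enlarged further.

Let $X_0\subseteq X$ be the closed span of the elements $(1\otimes\beta)(t)$, where $t\in\cT_0$ and $\beta:X\to\cO$ is continuous and linear. It is a nonzero $G$-submodule, so $\wt X_0=\wt X$. Since $X$ is a product of copies of $\cO$, we have $\cT_0\subseteq X_0\hot X$. By construction, $\delta_\eta:\cT_0\to X$ is nonzero for every nonzero continuous functional $\eta$ on $X_0$.

\smallskip\noindent\emph{Step 1: the eigenvalues of $z$ on the spaces $(X_0)_{(m)}$ agree up to roots of unity.}
In Steps 1 and 2 we enlarge $\cO$ temporarily, so that it contains the eigenvalues under consideration. An $H_m$-invariant eigenfunctional with eigenvalue $a$ gives a nonzero $G_m$-homomorphism $\delta_\eta:\cT_0\to X(a)$. If $a'$ is another eigenvalue, we may take the same $m$ for both. By (C), the modules $\wt X(a)$ and $\wt X(a')$ have the same simple $R_m$-summands, namely those of $\wt\cT_0$.

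So a simple summand $\wt S$ of $\wt X$ satisfies $\wt S\simeq(g\wt S)(a'/a)$ for some $g\in G/G_m$. If $g$ has order $j$, then $\wt S\simeq\wt S((a'/a)^j)$. By part {\bf 1} of Lemma \ref{Frob}, $a'/a$ is a root of unity.

\smallskip\noindent\emph{Step 2: $z$ is semisimple on $(X_0)_{(m)}$.}
A Jordan block would give a $G_m$-homomorphism $\cT_0\to X(a)\otimes\mathbb J$ lifting a nonzero $\delta_\eta$. Choose a simple $R_m$-summand of $\wt\cT_0$ which $\delta_\eta$ maps isomorphically onto a summand $\wt S(a)$. Projecting $\wt X$ onto $\wt S$, we obtain a section of $\wt S\otimes\mathbb J\to\wt S$. This contradicts part {\bf 2} of Lemma \ref{Frob}.

\smallskip\noindent\emph{Step 3: construction of the quotients.}
Fix one eigenvalue $a$ and adjoin it to $\cO$. By Steps 1 and 2, Theorem \ref{Rigid} applies to $X_0(a^{-1})$. Case {\bf a} is excluded by part {\bf 3} of Lemma \ref{Frob}. So $\wt X=P_1\oplus P_2$ as in case {\bf b}. Put $X'=X/(X\cap P_1)$ and $X''=X/(X\cap P_2)$.

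Let $\Xi$ be the set of functionals $X\to\cO$ on which some $G_m$ acts through the character $z\mapsto a$. Since $X/X_0$ is torsion, the $H_m$-invariant elements of $\Xi$ span a subspace of codimension $o(N_m)$ in the dual of $X_{(m)}$. So the common kernel of $\Xi$ is a submodule of rank zero, hence it is zero. Thus the maps $\delta_\eta$ with $\eta\in\Xi$ are jointly injective on $\cT$. Their kernels have torsion-free quotients, so finitely many of them suffice. For large $n$ this embeds the $R_n$-module $\wt\cT$ in a finite power of $\wt X(a)$.

For $n'\geqslant n$, the $R_{n'}$-modules $P_1$ and $P_2$ are semisimple and have no common summand. Hence $\wt\cT=Q_1\oplus Q_2$, with $\delta_\eta(Q_i)\subseteq P_i$ for \emph{all} $\eta\in\Xi$. As $\Xi$ separates points, $\cT\cap Q_2$ maps to zero in $X\hot X''$, and $\cT\cap Q_1$ maps to zero in $X\hot X'$. By antisymmetry, $\cT\cap Q_1$ also maps to zero in $X'\hot X$. So the image of $\cT$ in $X'\hot X''$ is torsion. But $X'\hot X''$ is torsion-free, by the argument used above for $\cT$. Therefore this image is zero.
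\end{proof}

\begin{cor}\label{Eta}
If $\rank\cX_1>0$, then for some $n$ there is a nonzero $\eta\in H^1(Z_n,\ov\Q_\ell)$, an eigenvector for a power of $z$, such that
\[ W_m=\ker\big\{\eta\cup:H^1(Z_m,\ov\Q_\ell)\to H^2(Z_m,\ov\Q_\ell)\big\} \]
satisfies $\liminf\dim W_m/N_m>0$.
\end{cor}

\begin{proof}
Let $V'_m$ (resp.\ $V''_m$) be the space of classes in $H^1(Z_m,\ov\Q_\ell)$ whose pairing with $\cX_1$ factors through $X'$ (resp.\ $X''$). By \eqref{Approx} and \eqref{Gysin}, both have dimension $\gg N_m$ for large $m$. Choose an eigenvector $\eta$ in some nonzero $V'_n$. For $\beta\in V_m''$, the class $\eta\cup\beta$ is orthogonal to the image of $\cX_2$ in $H_2(Y_m,E)$. By \eqref{Approx} and \eqref{Gysin} again, $\eta\cup V''_m$ has dimension $o(N_m)$.
\end{proof}

\section{Construction of the curve}\label{SecFib}
We keep the setting of Section \ref{Model}. Fix an isomorphism $\ov\Q_\ell\simeq\C$, omit Tate twists, and put $V_m=H^1(Z_m,\C)$. We grade cohomology by the Frobenius eigenvalues modulo roots of unity, so that $V_m=\bigoplus_\lambda V_{m,\lambda}$.

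\subsection{Divisors attached to subspaces}
Let $\mathcal L$ be the pull-back to $Z_m$ of the hyperplane class defining $\Gamma$; it is ample. For classes of Cartier divisors we abbreviate $D\cdot D'\cdot \mathcal L^{d-2}$ to $D\cdot D'$, and we write $\equiv$ for equality modulo the radical of this form. Call a real class \emph{positive} if it is nef and $D\cdot \mathcal L>0$. The Hodge index theorem gives:
\begin{itemize}
\item[(HI)] \emph{if $D,D'$ are positive and $D\cdot D'=0$, then $D'\equiv tD$ for some $t>0$, and $D\cdot D=0$.}
\end{itemize}

Let $\cE_m\subseteq\End(V_m)$ be the $\Q$-algebra generated by the endomorphisms of the Albanese variety of $Z_m$. By Tate's theorem \cite{Ta},
\[ \cE_m\otimes\C=\prod_\lambda\End(V_{m,\lambda}). \]
So the graded subspaces $U\subseteq V_m$ correspond to the right ideals $\fr_U=\{x:xV_m\subseteq U\}$. We call $U$ \emph{rational} if $\fr_U$ is defined over $\Q$.

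Choose a polarization, with class $\sum u_i\wedge v_i$, and let $\omega$ be the symplectic form on $V_m$ with symplectic basis $u_i,v_i$. The Rosati involution $\dagger$, composed with complex conjugation, makes $\cE_m\otimes\C$ a $C^*$-algebra. Let $e_U$ be the self-adjoint idempotent generating $\fr_U$. Put
\[ D(x)=\sum_i(xu_i\cup v_i+u_i\cup xv_i)\in xV_m\cup V_m,\qquad D_U=D(e_U). \]
For $x\in\cE_m$, the class $D(x)$ is the pull-back of the divisor class corresponding to the symmetric element $x+x^\dagger$. So $x\mapsto D(x)$ is a linear map to divisor classes, defined over $\Q$, and $D(x)$ is real and nef when $x\geqslant0$ (see \cite[\S\S20--21]{Mu}). If $U$ is rational, then $e_U\in\cE_m$. In that case there is a morphism $Z_m\to B$ to an abelian variety with $U=H^1(B,\C)$, and $D_U$ is the pull-back of a rational ample class.

For a nef class $D$, let $U_m(D)\subseteq V_m$ be the radical of the form $(u,v)\mapsto u\cup v\cup D\cup \mathcal L^{d-2}$. Write this form as $\omega(T_Du,v)$. Then $T_D$ preserves the grading, and direct calculation gives
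\[ D(x)\cdot D=\Tr(T_Dx\,|\,V_m). \]
Hence $T_D\geqslant0$, and $T_D\in\cE_m$ if $D$ is rational. Since $U_m(D)=\ker T_D$, every graded $U$ satisfies
\begin{equation}\label{Rad}
D_U\cdot D=0\iff U\subseteq U_m(D).
\end{equation}
The space $U_m(\mathcal L)$ is rational and its morphism $Z_m\to B$ contracts $\Gamma_m$, so it is zero by \eqref{Lef}. Therefore $D(x)$ is positive for every nonzero $x\geqslant0$.

\subsection{Large classes}
Call a positive class $D$ on $Z_n$ \emph{large} if its pull-backs satisfy $\liminf\dim U_m(D)/N_m>0$. By the projection formula, the spaces $U_m(D)$ increase with $m$.

\begin{lem}\label{Unique}
If $D$ and $D'$ are large classes on $Z_n$, then $D\cdot D'=0$.
\end{lem}

\begin{proof}
We first show that the graded pieces $U_m(D)_\lambda$ have unbounded dimension. They are all stable under one open subgroup $G'$ of $G$. Each is a character twist of a representation of a finite $\ell$-group, so it is monomial. If their dimensions were at most $t$, then the intersection $G''$ of the open subgroups of index at most $t!$ in $G'$ would act diagonally on all of them. The group $G''$ is open. It is not abelian, since otherwise Frobenius would have a root of unity as an eigenvalue on some $H^1(Y_m,E)$, contrary to \eqref{Gysin}. So its commutator subgroup is an infinite subgroup of $H$ which fixes every $U_m(D)$. This contradicts \eqref{Inv}.

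Now let $U\subseteq U_m(D)_\lambda$. By (HI), for $x\in e_U(\cE_m\otimes\C)e_U=\End(U)$ we have $D(x)\equiv\tau(x)D$, where $\tau$ is a linear form which is strictly positive on nonzero $x\geqslant0$. So $(u,\phi)\mapsto\tau(u\otimes\phi)$ is a perfect pairing on $U\times U^*$. Also $D(u\otimes\phi)=u\cup\phi^\sharp$, where $\phi^\sharp\in V_m$ depends only on $\phi$. With the same notation for $U'=U_m(D')_{\lambda'}$,
\[ u\cup\phi^\sharp\cup u'\cup\phi'^\sharp\cup \mathcal L^{d-2}=\tau(u\otimes\phi)\,\tau'(u'\otimes\phi')\,D\cdot D'. \]
If $D\cdot D'\neq0$, this shows that the cup product is injective on $U\otimes U'$. Different $\lambda'$ give different graded pieces of $H^2$. Hence
\[ \dim U\cdot\dim U_m(D')\leqslant b_2(Z_m)=O(N_m). \]
This is impossible if we fix $U$ of large dimension and let $m\to\infty$.
\end{proof}

\begin{prop}\label{Curve}
If $\rank\cX_1>0$, then $\ov K$ has a subfield $K_0$ of transcendence degree one over $\ov\F$, algebraically closed in $\ov K$, which is stable under some $H_n$ and on which $H_n$ acts faithfully.
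\end{prop}

\begin{proof}
Take $\eta$, $n$ and $W_m$ as in Corollary \ref{Eta}. For $x\in\fr_{\C\eta}\subseteq\cE_n\otimes\C$ and $y\in\fr_{W_m}$ we have $D(x)\cdot D(y)=0$ on $Z_m$, and this pairing is defined over $\Q$. An automorphism $\sigma$ of $\C$ acts on right ideals, hence on graded subspaces, and it preserves their dimensions. Thus $D_\sigma:=D_{(\C\eta)^\sigma}$ satisfies $D_\sigma\cdot D_{W_m^\sigma}=0$. By \eqref{Rad}, every $D_\sigma$ is large.

By Lemma \ref{Unique} and \eqref{Rad}, the rational subspace $U=\sum_\sigma(\C\eta)^\sigma$ lies in $U_n(D_{\rm id})$. By (HI), the rational class $D=D_U$ is proportional to $D_{\rm id}$ on every $Z_m$, so it is large too. The spaces $U_m=U_m(D)$ are therefore rational, and they are nonzero for $m\geqslant n$. Let $Z_m\to B_m$ be the associated morphisms. By \eqref{Rad} and (HI) we have $D_{U_m}\cdot D_{U_m}=0$, so the image of $Z_m$ in $B_m$ is a curve.

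Let $K_0$ be the algebraic closure in $\ov K$ of the function field of the image of $Z_n$. It is $H_n$-stable. Since $U_n\subseteq U_m$, the map $Z_m\to B_n$ factors through $B_m$ up to isogeny. So the function fields of all the image curves lie in $K_0$. The kernel of the action of $H_n$ on $K_0$ therefore fixes every $U_m$. By \eqref{Inv} it is finite, hence trivial.
\end{proof}

\section{Structure of $X(\ov K)$ and $Sel_A(K)_\ell^\vee$}\label{SecSel}
We return to the notation of the Introduction.

\subsection{Proof of Theorem \ref{MainX}}
Conditions {\bf 1} and {\bf 2} are equivalent by Lemma \ref{RankX}.

Assume {\bf 3}. For large $m$, the fields $K_0\cap L_m$ form a tower of function fields of genus at least two, with the same degrees as the tower $(L_m)$. By the Riemann--Hurwitz formula their genera are $\gg[L_m:L_0]$. These genera are at most $q(L_m)$, so {\bf 2} holds.

Assume {\bf 1}. If $F$ has transcendence degree one, take $K_0=\ov K$. Otherwise pass to $F'$ and $K'=KF'$ as in Section \ref{Model}. Condition {\bf 1} does not depend on $H_0$, so we may take $H_0=\Gal(\ov K'/F'\ov\F)$. The function field of $Z_m$ is then $L'_m=L_mF'$. Since $q(L'_m)\geqslant q(L_m)$, Lemma \ref{RankX} gives $\rank\cX_1>0$. Let $K_0'\subseteq\ov K'$ and $H_n$ be given by Proposition \ref{Curve}. We show that $K_0=K_0'\cap\ov K$ has the required properties.

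For $m\geqslant n$ put $k_m=K'_0\cap L'_m$, which is algebraically closed in $L_m'$. As $H_n$ acts faithfully on $K'_0$, we have $L'_m=L'_n\otimes_{k_n}k_m$. So the geometric generic fibre of $L'_m/k_m$ is irreducible and birationally independent of $m$. Let $q_0$ be the dimension of its Albanese variety.

The differences of points of this fibre generate an abelian subvariety of dimension at most $q_0$ in the Albanese variety of $L_m$. By Chow's rigidity theorem it is defined over $\ov\F$. The map to the quotient is constant on the fibre, and its image generates the quotient. So for large $m$ that image is a curve, with function field contained in $K_0\cap L_m$. Hence $K_0\cap L_m$ has genus at least $q(L_m)-q_0\gg N_m$. By \eqref{Inv}, no infinite subgroup of $H_n$ acts trivially on $K_0$. Since $H_n$ is torsion-free, it acts faithfully, and {\bf 3} holds. \qed

\subsection{Proof of Theorem \ref{MainSel}}
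The group $\Delta=\Gal(\ov K/K)$ has order prime to $\ell$, so $X(K)=X(\ov K)_\Delta$. By \eqref{SelX}, $Sel_A(K)_\ell^\vee$ is finitely generated over $\Z_\ell[[H_0]]$, of rank $2\dim A\cdot\rank X(K)$. The first assertion now follows from Theorem \ref{MainX}.

For the second, note that $\Delta$ commutes with $H$. The automorphism group of a finitely generated $\Z_\ell[[H_0]]$-module has an open pro-$\ell$ subgroup, so $\Delta$ acts on $X(\ov K)$ through a finite quotient. After a finite extension of $\F$ we therefore have $X(K)=X(\ov K)$, and Theorem \ref{MainX} applies again. \qed

\subsection{Proof of Corollary \ref{MainCor}}
The field $K=F(A[\ell^\infty])$ contains $\mu_{\ell^\infty}$, and it is unramified over a model on which $A$ has good reduction. Suppose that $H$ is finite or that $K/F$ comes from a curve. Then $\ov K=LK_0$, with $L$ finitely generated over $\ov\F$ and $K_0$ of transcendence degree at most one. Let $\kappa$ be the algebraic closure of $K_0$. All of $A[\ell^\infty]$ is rational over the finitely generated extension $L\kappa$ of $\kappa$. By the Lang--N\'eron theorem, $A$ is isogenous to its $L\kappa/\kappa$-trace, contrary to the hypothesis. So $\dim G\geqslant 2$, and Theorem \ref{MainSel} gives pseudo-nullity.

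Take the tower $(Y_m)$ from the proof of Lemma \ref{RankX}; its module $\cX_1$ is torsion. By the N\'eron--Ogg--Shafarevich criterion and purity, the Kummer map embeds $A(L_m)\otimes\Q_\ell/\Z_\ell$ in $H^1(Y_m,A[\ell^\infty])$. Inflation-restriction and \eqref{Harris} give, with $r=\dim G-1$,
\[ \rank A(L_m)\leqslant2r\dim A+\dim\big(\cX_1\otimes\Hom(T_\ell A,\Z_\ell)\big)_{(m)}=O(\ell^{m(r-1)}). \]
Finally, $\ov\F F(A[\ell^m])\subseteq L_{m+m_0}$ for a constant $m_0$, once $H_0$ is chosen small enough. \qed

\subsection{Final summary}
For $\ell\neq p$, the unramified module, and the Selmer group of every abelian variety whose $\ell$-power torsion lies in $K$, are pseudo-null unless the tower comes from a hyperbolic curve. When $F$ is a global field every tower comes from a curve, so the setting of \cite{BV1} is where the exceptions originate.

We do not treat abelian varieties with $A[\ell^\infty]\not\subseteq A(K)$, the case $\ell=p$, or number fields. The proof uses the semisimplicity of Frobenius and the positivity of the Rosati involution on $H^1$ with constant coefficients, and we have no substitute for them with general coefficients. Theorem \ref{Rigid}, on the other hand, involves no arithmetic hypothesis.

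\end{document}
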